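\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\tV}{\widetilde{\mathbf{V}}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Pe}{\mathsf{P}_e}
\newcommand{\Lk}{\mathsf{L}}
\newcommand{\Un}{\mathsf{U}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Short Analysis of Polar Coding\\ for Secret-Key Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chou, Bloch, and Abbe showed that a chain of polar blocks, started from a secret seed of negligible rate, extracts a strongly secret key from a binary memoryless source, with or without a limit on public communication. For degraded sources, the key rate is optimal. We give a short proof of these results, for the same schemes and under the same hypotheses. We show that the key and the public messages together form one nearly uniform string. This takes a single application of the chain rule, in which each ciphertext is charged to the block that supplied its pad. The argument replaces ten lemmas of the original analysis, and all the resulting bounds are linear in the number of blocks. The proof is self-contained and includes the required polarization theorem.
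\end{abstract}

\section{Introduction}

Two parties who observe correlated randomness can agree, by public discussion, on a key about which an eavesdropper of unlimited power learns almost nothing~\cite{Maurer,AC}. The best key rate is known for many sources, including some with limited communication~\cite{CN00} or several terminals~\cite{CN04}.

Most efficient protocols first correct errors and then compress the result in a separate layer. Chou, Bloch, and Abbe~\cite{CBA} proved that one layer of polarization~\cite{Arikan09,Arikan10} can do both. In their scheme, the bits that Bob needs and that cannot safely be revealed are encrypted with a pad taken from the previous block. This pad is only nearly uniform, and only nearly independent of the key. The analysis in~\cite{CBA} estimates each such imperfection separately and propagates the estimates through a recursion on the leakage. The rate-limited case then needs a second and longer analysis, because its blocks share public randomness.

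This paper gives a simpler proof, which rests on two observations.
\begin{itemize}
\item It is easier to prove that the key and the public messages are \emph{jointly} nearly uniform given Eve's observations. This one statement contains both secrecy and uniformity.
\item A ciphertext should be grouped with the block that provides its pad. Each group is then a nearly uniform part of one block, shifted by a function of the next block. The shift costs no entropy if the blocks are read from last to first.
\end{itemize}
The outcome is Lemma~\ref{lem:chain}, which makes no assumption on the quality of the intermediate pads and allows shared randomness. Together with one use of Fano's inequality, it replaces Lemmas~2--5 and 7--12 of~\cite{CBA}. We obtain the two main theorems of~\cite{CBA}, namely its Theorems~2 and~4, with better bounds. For completeness, we also derive its results for the broadcast and Markov tree models. We do not revisit its three-terminal extension or its biometric application.

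The schemes below are those of~\cite{CBA}, and several of our tools are known. We measure secrecy by the security index of Csisz\'ar and Narayan~\cite{CN04}. Chaining for strong secrecy goes back to \c{S}a\c{s}o\u{g}lu and Vardy~\cite{SV}, and was developed for general wiretap channels in~\cite{GB,CB}. Lemma~\ref{lem:chain} can be viewed as an entropy version of the principle that security errors add up when part of a key is recycled~\cite[Sec.~2.4]{MR}; a hybrid argument for reused public randomness is also indicated in~\cite[Sec.~III-A]{CB}. The estimate for the quantizer follows~\cite{KU,HY,CBA}, and the appendix condenses arguments of~\cite{Arikan09,AT,Tal,ST}. What is new here is the regrouping in Lemma~\ref{lem:chain} and the resulting analysis. The protocols of~\cite{SRR} and~\cite{SC} need no seed, but they add a second layer, of polarization and of universal hashing respectively, and their proofs do not apply to the one-layer scheme.

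Section~\ref{sec:def} sets up the problem. Sections~\ref{sec:m1} and~\ref{sec:m2} treat unlimited and limited communication, and Section~\ref{sec:multi} treats the multiterminal models. Apart from textbook probability and information theory, every result that we use is proved.

\section{Secret-key generation}\label{sec:def}

Logarithms are in base $2$, and $h$ is the binary entropy function. Let $N=2^n$, $G_N=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]^{\otimes n}$, and $\delta_N=2^{-N^\beta}$ with $0<\beta<1/2$. Bold letters denote blocks of length $N$, such as $\bV=(V^1,\dots,V^N)$. Subscripts number the blocks, and $\bV[\cA]$ is the subvector indexed by $\cA$.

Let $U$ be a bit and $W$ a finite random variable. Let $(\mathbf U,\bW)$ consist of $N$ independent copies of $(U,W)$, and let $\bV=\mathbf UG_N$. Define
\begin{align*}
\cV_{U|W}&=\{j: H(V^j|V^{1:j-1}\bW)\geq 1-\delta_N\},\\
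\cH_{U|W}&=\{j: H(V^j|V^{1:j-1}\bW)\geq \delta_N\},
\end{align*}
and omit $W$ when it is constant. Since $\delta_N\leq1/2$, we have $\cV_{U|W}\subset\cH_{U|W}$. Complexity is counted in arithmetic operations, with the index sets precomputed.

Each terminal, and the eavesdropper Eve, observes one component of $k$ blocks of a finite memoryless source. Eve's component is $Z$. The terminals share a \emph{seed}, which is a uniform bit string independent of the source and hidden from Eve. They publish messages $\mathbf F$ and then estimate a bit string $K$, the key. Let $\Pe$ be the probability that some estimate is wrong, and write $|A|$ for the length of a bit string $A$. The leakage and the non-uniformity are
\[
\Lk=I(K;\mathbf F\,\bZ_{1:k}),\qquad \Un=|K|-H(K).
\]

\begin{defn}
A sequence of schemes achieves the key rate $\lim|K|/(kN)$ if $\Pe$, $\Lk$, and $\Un$ tend to zero. Its public rate and seed rate are the lengths of $\mathbf F$ and of the seed, divided by $kN$.
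\end{defn}

The \emph{deficit} of a bit string $A$ given a random variable $E$ is
\[
\Delta(A|E)=|A|-H(A|E)\geq0 .
\]
Thus $\Lk+\Un=\Delta(K|\mathbf F\,\bZ_{1:k})$. For bit strings $A,B$ and a function $f$, the usual properties of entropy read
\begin{align}
\Delta(AB|E)&=\Delta(A|E)+\Delta(B|AE),\label{d1}\\
\Delta(A|f(E))&\leq\Delta(A|E),\label{d2}\\
\Delta(A\oplus f(E)|E)&=\Delta(A|E).\label{d3}
\end{align}
By~\eqref{d1}, the deficit cannot increase when bits of the string are dropped or are moved to the condition.

\section{Model 1: Unlimited Public Communication}\label{sec:m1}

\subsection{Secret-key generation model}

Alice, Bob, and Eve observe $X$, $Y$, and $Z$, where $X$ is binary and the joint law is arbitrary. The target key rate is $I(X;Y)-I(X;Z)$, which is the secret-key capacity when $X\to Y\to Z$~\cite{Maurer,AC}.

\subsection{Polar coding scheme}

Alice and Bob run Algorithms~\ref{alg:enc} and~\ref{alg:dec} with
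\[
\bV_i=\bX_iG_N,\qquad \cV=\cV_{X|Z},\qquad \cH=\cH_{X|Y}.
\]
These are Algorithms~1 and~2 of~\cite{CBA}. Bob's \emph{successive cancellation} (SC) decoder fixes the bits of $\bV_i$ in order. It copies the bits in $\cH_{X|Y}$, and gives every other bit its more likely value given $\bY_i$ and the bits already fixed.

\begin{algorithm}[h]
\caption{Alice's chaining}\label{alg:enc}
\begin{algorithmic}[1]
\REQUIRE Blocks $\bV_{1:k}$; sets $\cV,\cH$; a seed $S_0$ of $|\cH\setminus\cV|$ bits; a set $\cA\subset\cV\setminus\cH$, of size $|\cH\setminus\cV|$ if $k>1$.
\FOR{$i=1$ to $k$}
\STATE Split $\bV_i[\cV]$ into $F_i=\bV_i[\cV\cap\cH]$, the next pad $S_i=\bV_i[\cA]$, and the remaining bits $K_i$
\STATE $C_i\leftarrow\bV_i[\cH\setminus\cV]\oplus S_{i-1}$
\STATE Publish $M_i=(F_i,C_i)$
\ENDFOR
\RETURN $K=K_{1:k}$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{Bob's decoding}\label{alg:dec}
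\begin{algorithmic}[1]
\REQUIRE $\bY_{1:k}$, $M_{1:k}$, and $\widehat S_0=S_0$.
\FOR{$i=1$ to $k$}
\STATE Estimate $\bV_i[\cH]$ by $(F_i,\,C_i\oplus\widehat S_{i-1})$
\STATE Run the SC decoder and read off $\widehat K_i$ and $\widehat S_i$
\ENDFOR
\RETURN $\widehat K_{1:k}$
\end{algorithmic}
\end{algorithm}

\begin{thm}[{cf.~\cite[Th.~2]{CBA}}]\label{thm:1}
Suppose that $I(X;Y)>I(X;Z)$. For all large $N$ and all $k$, the scheme with $|\cA|=|\cH\setminus\cV|$ is well defined, has complexity $O(kN\log N)$, and satisfies
\[
\Pe\leq kN\delta_N,\qquad \Lk+\Un\leq kN\delta_N .
\]
For every $\alpha<1/2$, suitable choices of $\beta$ and $k$ achieve the key rate $I(X;Y)-I(X;Z)$ with seed rate $o(2^{-N^\alpha})$.
\end{thm}

\begin{cor}[{cf.~\cite[Cor.~2]{CBA}}]\label{cor:1}
If $X\to Y\to Z$, the scheme with $k=1$ and $\cA=\emptyset$ achieves the key rate $I(X;Y)-I(X;Z)$ with a seed of $o(N)$ bits.
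\end{cor}

\subsection{Analysis of the scheme: proof of Theorem~\ref{thm:1}}

\subsubsection{Preliminary results}
The first lemma collects the standard facts about a single block.

\begin{lem}\label{lem:polar}
In the notation of Section~\ref{sec:def}:
\begin{enumerate}
\item[(a)] $|\cV_{U|W}|/N$ and $|\cH_{U|W}|/N$ both tend to $H(U|W)$.
\item[(b)] $\Delta(\bV[\cV_{U|W}]\,|\,\bW)\leq N\delta_N$.
\item[(c)] The SC decoder recovers $\bV$ from $\bV[\cH_{U|W}]$ and $\bW$ with error probability at most $N\delta_N$.
\item[(d)] Multiplication by $G_N$ takes $O(N\log N)$ operations. So does computing the $N$ conditional laws of $V^j$ given $(V^{1:j-1},\bW)$ in order, as the bits are fixed one by one.
\end{enumerate}
\end{lem}
\begin{proof}
See the appendix.
\end{proof}

The second lemma is the whole secrecy analysis of the chain. The variable $R$ is needed only for Model~2.

\begin{lem}\label{lem:chain}
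Let the pairs $(\bV_i,\bZ_i)$, $1\leq i\leq k$, be conditionally independent given $R$. Let $S_0$ be uniform and independent of $(\bV_{1:k},\bZ_{1:k},R)$. Then Algorithm~\ref{alg:enc} satisfies
\[
\Delta(K\,|\,M_{1:k}\bZ_{1:k}R)\leq\sum_{i=1}^k\Delta(\bV_i[\cV]\,|\,\bZ_iR).
\]
\end{lem}

\begin{proof}
Put $E=(\bZ_{1:k},R)$, $C_{k+1}=S_k$, and
\[
T_i=(K_i,F_i,C_{i+1}).
\]
Up to the order of its bits, $T_i$ is $\bV_i[\cV]$ plus a function of $\bV_{i+1}$, and $T_k$ is $\bV_k[\cV]$. Hence
\begin{align*}
\Delta(K|M_{1:k}E)
&\stackrel{(a)}{\leq}\Delta(T_{1:k}C_1|E)\\
&\stackrel{(b)}{=}\sum_{i=1}^k\Delta(T_i|T_{i+1:k}E)\\
&\stackrel{(c)}{\leq}\sum_{i=1}^k\Delta(T_i|\bV_{i+1:k}E)\\
&\stackrel{(d)}{=}\sum_{i=1}^k\Delta(\bV_i[\cV]\,|\,\bZ_iR).
\end{align*}
Step $(a)$ holds because $(T_{1:k},C_1)$ is a rearrangement of $(K,M_{1:k},S_k)$. Step $(b)$ is the chain rule~\eqref{d1}; the term $\Delta(C_1|T_{1:k}E)$ vanishes because $C_1$ is padded with $S_0$. Step $(c)$ is~\eqref{d2}, since $T_{i+1:k}$ is a function of $\bV_{i+1:k}$. Step $(d)$ follows from~\eqref{d3} and conditional independence.
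\end{proof}

\subsubsection{Existence of $\cA$, key rate, and complexity}
By Lemma~\ref{lem:polar}(a),
\begin{align*}
|\cV\setminus\cH|-|\cH\setminus\cV|&=|\cV|-|\cH|\\
&=N\big(I(X;Y)-I(X;Z)\big)+o(N).
\end{align*}
This is positive for large $N$, so $\cA$ exists. It also equals $|K_i|$, which gives the key rate. The complexity follows from Lemma~\ref{lem:polar}(d).

\subsubsection{Reliability}
In the first block that Bob decodes incorrectly, his pad is correct. An error therefore requires that, for some $i$, the SC decoder fails on the true input $(\bV_i[\cH],\bY_i)$. Lemma~\ref{lem:polar}(c) and the union bound give $\Pe\leq kN\delta_N$.

\subsubsection{Strong secrecy and key uniformity}
Lemma~\ref{lem:chain} with $R$ constant and Lemma~\ref{lem:polar}(b) give $\Lk+\Un\leq kN\delta_N$.

\subsubsection{Seed rate}
The seed rate is at most $1/k$. Choose
\begin{equation}\label{eq:k}
\max(\alpha,0)<\gamma<\beta<1/2,\qquad k=\lceil2^{N^\gamma}\rceil .
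\end{equation}
Then $1/k=o(2^{-N^\alpha})$ and $kN\delta_N\to0$. This proves Theorem~\ref{thm:1}.

For Corollary~\ref{cor:1}, data processing gives $\cH_{X|Y}\subset\cH_{X|Z}$. The seed thus has at most $|\cH_{X|Z}|-|\cV_{X|Z}|=o(N)$ bits, and $|K|=|\cV|-|\cH|+o(N)$. The bounds on $\Pe$ and $\Lk+\Un$ are unchanged.

\section{Model 2: Rate-Limited Public Communication}\label{sec:m2}

\subsection{Secret-key generation model}

The source is as before, but only Alice may publish, and her public rate is limited to $R_p$.\footnote{As in the analysis of~\cite{CBA}, this constraint is imposed in the limit. If $R_p>0$, it can be met at every length by adding a vanishing fraction of unused source samples.} Fix a binary $U$ with $U\to X\to(Y,Z)$. The target key rate is $I(U;Y)-I(U;Z)$, at public rate $I(U;X)-I(U;Y)$. For degraded sources, optimizing over $U$ gives the one-way capacity, as recalled in~\cite[Th.~3]{CBA} from~\cite{CN00}.

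\subsection{Polar coding scheme}

Let $p$ denote the law of $(\bV,\bX,\bY,\bZ)$, where $\bV=\mathbf UG_N$ and the samples of $(U,X,Y,Z)$ are independent. Put $\cR=\cV_{U|X}$. By data processing, $\cR$ is contained in each of $\cV_{U|Z}$, $\cH_{U|Y}$, and $\cH_U$.

Alice draws one uniform string $R$ of $|\cR|$ bits and publishes it. She quantizes each $\bX_i$ to a block $\tV_i$ by setting $\tV_i[\cR]=R$ and drawing the other bits in order, with fresh randomness, from
\[
\begin{cases}
p_{V^j|V^{1:j-1}\bX}&\text{if } j\in\cH_U\setminus\cR,\\
p_{V^j|V^{1:j-1}}&\text{if } j\notin\cH_U .
\end{cases}
\]
Conditional laws given events of probability zero may be chosen arbitrarily. She then runs Algorithm~\ref{alg:enc} on $\tV_{1:k}$ with
\[
\cV=\cV_{U|Z}\setminus\cR,\quad \cH=\cH_{U|Y}\setminus\cR,\quad |\cA|=|\cH\setminus\cV|.
\]
Bob runs Algorithm~\ref{alg:dec} with the SC decoder for $(U,Y)$, using $R$ for the bits in $\cR$. These are Algorithms~3 and~4 of~\cite{CBA}.

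\begin{thm}[{cf.~\cite[Th.~4]{CBA}}]\label{thm:2}
Suppose that $I(U;Y)>I(U;Z)$, and let $\epsilon_N=\sqrt{N\delta_N}$. For all large $N$ and all $k$, the scheme is well defined, has complexity $O(kN\log N)$, and satisfies
\begin{align*}
\Pe&\leq k(N\delta_N+\epsilon_N),\\
\Lk+\Un&\leq k\big(N\delta_N+N\epsilon_N+h(\epsilon_N)\big).
\end{align*}
For every $\alpha<1/2$, the choice~\eqref{eq:k} achieves the key rate $I(U;Y)-I(U;Z)$, with public rate tending to $I(U;X)-I(U;Y)$ and seed rate $o(2^{-N^\alpha})$.
\end{thm}

Maximizing over the binary $U$ with $I(U;X)-I(U;Y)=R_p$ gives the statement of~\cite[Th.~4]{CBA}.

\subsection{Analysis of the scheme: proof of Theorem~\ref{thm:2}}

\subsubsection{Preliminary result}
Consider a single block and drop its subscript. The following estimate is essentially~\cite[Lemma~6]{CBA}.

\begin{lem}\label{lem:couple}
There is a random vector $\bV$, defined jointly with $(\tV,\bX,\bY,\bZ)$, such that $(\bV,\bX,\bY,\bZ)$ has law $p$ and $\mathbb P[\bV\neq\tV]\leq\epsilon_N$.
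\end{lem}

\begin{proof}
Let $\tilde p$ be the law of $(\tV,\bX,\bY,\bZ)$. Under both $p$ and $\tilde p$, the source has the same law and the first component depends on it only through $\bX$. Since $R$ is uniform, the chain rule for divergence gives
\begin{align*}
D(p\|\tilde p)&=\sum_{j\in\cR}\big(1-H(V^j|V^{1:j-1}\bX)\big)\\
&\quad+\sum_{j\notin\cH_U}I(V^j;\bX|V^{1:j-1})\;\leq\;N\delta_N,
\end{align*}
as there are at most $N$ terms and each is at most $\delta_N$. By Pinsker's inequality, $\frac12\|p-\tilde p\|_1\leq\epsilon_N$. Now couple $\bV$ and $\tV$ maximally for each value of $(\bX,\bY,\bZ)$.
\end{proof}

\subsubsection{Rates and complexity}
By Lemma~\ref{lem:polar}(a),
\begin{align*}
|\cV|-|\cH|&=|\cV_{U|Z}|-|\cH_{U|Y}|\\
&=N\big(I(U;Y)-I(U;Z)\big)+o(N).
\end{align*}
As in Model~1, this gives the existence of $\cA$ and the key rate. Alice publishes $|\cR|+k(|\cH_{U|Y}|-|\cR|)$ bits. As $k,N\to\infty$, the public rate therefore tends to $H(U|Y)-H(U|X)=I(U;X)-I(U;Y)$. Lemma~\ref{lem:polar}(d) bounds the cost of both quantizing and decoding.

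\subsubsection{Reliability}
By Lemmas~\ref{lem:polar}(c) and~\ref{lem:couple}, the SC decoder recovers $\tV$ from $(\tV[\cH_{U|Y}],\bY)$ except with probability at most $N\delta_N+\epsilon_N$. The first-error argument of Model~1 then gives the bound on $\Pe$.

\subsubsection{Strong secrecy and key uniformity}
Write $B=\bV[\cV_{U|Z}]$ and $\widetilde B=\tV[\cV_{U|Z}]$. The string $\widetilde B$ consists of $\tV[\cV]$ and $R$. Hence, once $\epsilon_N\leq1/2$,
\begin{align*}
\Delta(\tV[\cV]\,|\,\bZ R)&\leq\Delta(\widetilde B|\bZ)\\
&\leq\Delta(B|\bZ)+H(B|\widetilde B)\\
&\leq N\delta_N+N\epsilon_N+h(\epsilon_N).
\end{align*}
The first step is~\eqref{d1}, and the second is $H(B|\bZ)\leq H(\widetilde B|\bZ)+H(B|\widetilde B)$. The third uses Lemma~\ref{lem:polar}(b), and Fano's inequality with Lemma~\ref{lem:couple}. The pairs $(\tV_i,\bZ_i)$ are independent given $R$, and $\mathbf F=(R,M_{1:k})$. Lemma~\ref{lem:chain} thus gives the bound on $\Lk+\Un$.

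\subsubsection{Seed rate}
The seed rate is again at most $1/k$. Under~\eqref{eq:k}, both bounds of the theorem are $2^{-\Omega(N^\beta)}$. This proves Theorem~\ref{thm:2}.

\section{Models 3 and 4: Multiterminal Sources}\label{sec:multi}

In the two remaining models there are $m$ terminals, $Z$ is constant, and $k=1$. No chaining is involved, and the arguments follow those of~\cite{CBA}, where the rates below are identified as the capacities.

Call a binary symmetric channel with crossover probability $q$ \emph{noisier} than one with crossover probability $q'$ if $|1-2q|\leq|1-2q'|$. The quantities $1-2q$ multiply under composition, so the noisier channel is a degraded version of the other. For a fixed input law, data processing shows that it has the smaller mutual information and the larger set $\cH$ under inclusion.

\subsection{Broadcast model}

For $2\leq j\leq m$, let $X_j$ be the output of a binary symmetric channel with input $X_1$.

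\begin{thm}[{cf.~\cite[Th.~5]{CBA}}]
The key rate $\min_{j\geq2}I(X_1;X_j)$ is achieved with complexity $O(N\log N)$ and a seed of $o(N)$ bits.
\end{thm}

\begin{proof}
Apply Corollary~\ref{cor:1} with $X=X_1$ and with $Y$ the output of the noisiest channel. Since $\cH_{X_1|X_j}\subset\cH_{X_1|Y}$, every terminal can run its own SC decoder, and $\Pe\leq(m-1)N\delta_N$.
\end{proof}

\subsection{Markov tree model}

The terminals are the vertices of a tree. One vertex observes a uniform bit, and crossing an edge $e$ adds an independent noise bit that equals $1$ with probability $q_e$. The resulting law does not depend on the starting vertex.

\begin{thm}[{cf.~\cite[Th.~7]{CBA}}]
The key rate $\min_e(1-h(q_e))$ is achieved with complexity $O(N\log N)$, no seed, and $\Lk=\Un=0$.
\end{thm}

\begin{proof}
For an edge $e=\{i,j\}$, the set $\cH_e=\cH_{X_i|X_j}$ depends only on $q_e$. Root the tree at an endpoint $r$ of a noisiest edge $e^*$, and let $\bV_j=\bX_jG_N$. Each vertex $j$ with children publishes $\bV_j[\cH_e]$, where $e$ is its noisiest edge to a child. The key is $K=\bV_r[\cH_{e^*}^c]$, and Lemma~\ref{lem:polar}(a) gives its rate.

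Each terminal decodes its ancestors in turn, up to the root. This succeeds unless one of the $m-1$ edge decoders fails on its true input, so $\Pe\leq(m-1)N\delta_N$. Every $\cH_e$ lies in $\cH_{e^*}$, so $\mathbf F$ is a function of $\bV_r[\cH_{e^*}]$ and the edge noises. Since $\bV_r$ is uniform and independent of the noises, $\Delta(K|\mathbf F)=0$.
\end{proof}

\section{Conclusion}

The secrecy of the chained polar scheme reduces to one inequality: the deficit of the key is at most the sum of the deficits of the blocks. That inequality does not use the polar transform. It applies to any block code that supplies a set $\cV$ of nearly uniform bits hidden from Eve and a smaller set $\cH$ of bits from which Bob can decode.

\appendix[Proof of Lemma~\ref{lem:polar}]

We follow the martingale method of~\cite{Arikan09,Arikan10}. We use the total variation parameter as in~\cite{ST}, and the pathwise proof in~\cite{Tal} of the rate of polarization~\cite{AT}.

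For a bit $B$ and an observation $O$, define the bias $t=\E[(-1)^B|O]$ and the parameters
\[
a=\E|t|,\qquad b=\E\sqrt{1-t^2},\qquad \eta=H(B|O).
\]
By concavity of $h$ and of the logarithm,
\[
2\min(x,1-x)\leq h(x)\leq2\log\big(\sqrt x+\sqrt{1-x}\big).
\]
For $x=(1-t)/2$, the right side equals $\log(1+\sqrt{1-t^2})$, which is at most $2\sqrt{1-t^2}$. Taking expectations, and using Jensen's inequality for the second claim,
\begin{equation}\label{eq:rel}
1-a\leq\eta\leq2b,\qquad a^2+b^2\leq1 .
\end{equation}
The \emph{$j$th pair} at length $N$ is $B=V^j$, $O=(V^{1:j-1},\bW)$.

\emph{Part (b).} By~\eqref{d1} and~\eqref{d2}, the deficit is at most the sum of $\Delta(V^j|V^{1:j-1}\bW)\leq\delta_N$ over $j\in\cV_{U|W}$.

\emph{Part (c).} The decoder's first error is at some $j\notin\cH_{U|W}$ and is made from the true prefix. By~\eqref{eq:rel}, the probability of this is at most $(1-a)/2\leq\eta<\delta_N$ for each such $j$.

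\emph{Part (d).} Since $G_{2N}=G_N\otimes G_2$, the transform $\bV$ of $2N$ samples is obtained from the transforms $\bV_1,\bV_2$ of the odd and even samples by
\[
V^{2j-1}=V_1^j\oplus V_2^j,\qquad V^{2j}=V_2^j .
\]
Thus, if $(B_1,O_1)$ and $(B_2,O_2)$ are independent copies of the $j$th pair at length $N$, then pairs $2j-1$ and $2j$ at length $2N$ are
\[
\big(B_1\oplus B_2,\,(O_1,O_2)\big),\qquad \big(B_2,\,(B_1\oplus B_2,O_1,O_2)\big).
\]
Mark them by $-$ and $+$. Given $(O_1,O_2)$, the sign $(-1)^{B_1\oplus B_2}$ takes the value $s$ with probability $(1+st_1t_2)/2$, and
\begin{equation}\label{eq:rec}
t^-=t_1t_2,\qquad t^+=\frac{t_2+st_1}{1+st_1t_2}.
\end{equation}
A zero denominator corresponds to an impossible prefix, and we then set $t^+=0$. Each task at length $2N$ therefore reduces to two tasks at length $N$ and $O(N)$ further operations, which proves (d).

\emph{Part (a).} Average~\eqref{eq:rec}, using the identity $(1+st_1t_2)^2-(t_2+st_1)^2=(1-t_1^2)(1-t_2^2)$, to get
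\begin{align*}
a^-&=a^2,& a^+&=\E\max(|t_1|,|t_2|)\leq2a-a^2,\\
b^+&=b^2,& b^-&=\E\sqrt{1-t_1^2t_2^2}\leq2b .
\end{align*}
Start from $(U,W)$ and choose $-$ or $+$ by a fair coin at each step. After $n$ steps we reach a uniformly random pair at length $N=2^n$, with parameters $a_n,b_n,\eta_n$. The chain rule gives $\E\eta_n=H(U|W)$.

The sequence $a_n$ is a bounded supermartingale. Almost surely, then, it converges and each sign has limiting frequency $1/2$. Fix such a path. Since $a_n$ is squared infinitely often, its limit is $0$ or $1$. Put $c_n=a_n$ in the first case and $c_n=b_n$ in the second. By~\eqref{eq:rel}, $c_n\to0$ in both cases. Moreover, $c_n$ is squared on a set of steps of density $1/2$ and is at most doubled on the others.

We claim that $2c_n<\delta_N$ for all large $n$. This is clear if some $c_n$ is zero. Otherwise, let $\ell_n=-\log c_n$, which tends to infinity. For large $n$, a squaring step increases $\log\ell_n$ by $1$, and any other step changes it by at least $\log(1-1/\ell_n)=-o(1)$. Hence $\log\ell_n\geq n/2-o(n)$, and the claim follows because $\beta<1/2$.

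By~\eqref{eq:rel}, either $\eta_n>1-\delta_N$ for all large $n$, or $\eta_n<\delta_N$ for all large $n$. So $\eta_n$ and the indicators of $\{\eta_n\geq1-\delta_N\}$ and $\{\eta_n\geq\delta_N\}$ have the same limit almost surely. Their expectations are $H(U|W)$, $|\cV_{U|W}|/N$, and $|\cH_{U|W}|/N$, and bounded convergence proves (a).\hfill$\blacksquare$

\end{document}
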